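# A short proof of Chapoton's lifting theorem for the $q$-Eulerian Lie idempotents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chapoton defined a series $\Omega_q$ of rooted trees and proved that its image in the free dendriform algebra is given by a one-parameter family of Lie idempotents. We observe that his defining equation is an associative identity applied to a single vector, and that the same identity characterizes the idempotents. The lifting theorem then follows from two uses of the formula for the derivative of an exponential. We also prove the explicit coefficient formula directly.

## 1. The theorem

We work over $K=\mathbb Q(q)$. All algebras and modules are graded and completed with respect to degree. Morphisms and derivations preserve degree and commute with infinite sums. For a series $u=\sum u_n$, put
$$u[q]=\sum q^nu_n,\qquad Nu=\sum n\,u_n .$$
Thus $u\mapsto u[q]$ is an automorphism and $N$ is a derivation. We write $[n]=(1-q^n)/(1-q)$, $[n]!=[1]\cdots[n]$, and $E(z)=(e^z-1)/z$.

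**Rooted trees.** Let $P$ be the free pre-Lie algebra on one generator $\bullet$. It has a basis of rooted trees, and $u\curvearrowleft v$ is the sum of the graftings of $v$ on the vertices of $u$ [CL]. With the Lie bracket $[u,v]=u\curvearrowleft v-v\curvearrowleft u$, the pre-Lie axiom is
$$(m\curvearrowleft u)\curvearrowleft v-(m\curvearrowleft v)\curvearrowleft u=m\curvearrowleft[u,v].\tag{1}$$
So $\curvearrowleft$ extends to a right action on $P$ of the enveloping algebra $U\supset P$. The series $\Omega,\Omega_q\in P$ are defined, degree by degree, by
$$\Omega\curvearrowleft E(\Omega)=\bullet,\tag{2}$$
$$\Omega_q+\bullet\curvearrowleft\Omega_q-\Omega_q[q]\curvearrowleft e^{\Omega}=(1-q)\,\bullet .\tag{3}$$
Here $E(\Omega)$ and $e^\Omega$ are computed in $U$.

**Binary trees.** Let $D$ be the free dendriform algebra on one generator $a$ [L]. It has an associative product $uv=u\prec v+u\succ v$. The three dendriform axioms say that $\succ$ on the left and $\prec$ on the right make $D$ a bimodule over $D^+=K1\oplus D$, where $1$ acts as the identity.

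The algebra $D^+$ has a basis of planar binary trees, graded by the number of inner vertices. The trivial tree is $1$, and the tree with left subtree $s$ and right subtree $t$ is $s\vee t=s\succ a\prec t$. The left combs are $L_0=1$ and $L_n=L_{n-1}\succ a$. The standard morphism $\phi:P\to D$ is given by
$$\phi(\bullet)=a,\qquad \phi(u\curvearrowleft v)=\phi(v)\succ\phi(u)-\phi(u)\prec\phi(v).$$

Number the leaves of a tree $t$ of degree $n$ by $0,\dots,n$ from left to right. A *descent* is an index $0<i<n$ such that leaf $i$ is a left child. Let $d(t)$ be the number of descents and $\operatorname{maj}(t)$ their sum.

**The idempotents.** Let $\mathbf{Sym}$ be the free associative algebra on $S_1,S_2,\dots$, with $\deg S_n=n$. Put $S=1+\sum S_n$, and let $\theta:\mathbf{Sym}\to D^+$ be the morphism $S_n\mapsto L_n$.

The change of alphabet $A\mapsto A/(1-q)$ replaces $S$ by $\Pi=\cdots S[q^2]\,S[q]\,S$. This is the unique series with constant term $1$ such that $\Pi=\Pi[q]\,S$. The series $\sum\Psi_n=S^{-1}NS$ then becomes
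$$\sum_{n\ge1}\Psi_n\Big(\frac A{1-q}\Big)=\Pi^{-1}N\Pi .$$
The elements $\frac{1-q^n}{n}\Psi_n\big(\frac A{1-q}\big)$ are the Lie idempotents of [DKLT, KLT].

**Theorem** (Chapoton [C1, Propositions 5.9 and 5.10]). *For every $n\ge1$, the component $\Omega_{q,n}$ of degree $n$ of $\Omega_q$ satisfies*
$$\phi(\Omega_{q,n})=(-1)^{n-1}(1-q)\,\theta\Big(\Psi_n\Big(\frac A{1-q}\Big)\Big)\tag{A}$$
*and*
$$\phi(\Omega_{q,n})=\frac{(-1)^{n-1}}{[n]}\sum_{\deg t=n}(-1)^{d(t)}\binom{n-1}{d(t)}_q^{-1}q^{\operatorname{maj}(t)-\binom{d(t)+1}2}\;t.\tag{B}$$

## 2. Previous proofs and what is new

Chapoton [C1] computes $e^\Omega$ in the forest basis of $U$, using the group of the pre-Lie operad. He rewrites (3) as a sum over fork-shaped trees. He then computes the dendriform images of linear trees and forks, using a formula for corollas quoted from earlier work of Ronco and himself. This gives (A). For (B), he quotes the ribbon expansion [KLT, Theorem 6.11] and the known image of a ribbon under $\theta$.

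Chapoton [C2] later obtained a variant of $\Omega_q$ as a limit of a two-parameter series that counts colourings of trees. Menous, Novelli and Thibon [MNT] rederived his results on that series in a simpler way and obtained tree expansions of the idempotents. Their route uses the dual noncommutative Connes–Kreimer Hopf algebra, Foissy's identification of it with the algebra of binary trees, and quasi-symmetric generating functions of forests.

The present proof has two new ingredients.

1. **A direct passage from (3) to an associative equation in $U$** (Proposition 2). Chapoton reaches the image of this equation in $D^+$ at the end of his fork computation. We obtain it at the start, from the pre-Lie axiom alone. The proof of (A) then needs no forests, corollas, forks, operads or coproducts.
2. **A direct check of the ribbon expansion** (Proposition 4). It looks only at the first and last letter of a word, and uses the identity $[d+k]=[d]+q^d[k]$.

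Sections 3 and 4 prove (A). Section 5 proves the two results that [C1] quotes to obtain (B). Since Proposition 2 holds before $\phi$ is applied, the consequences in Section 6 also no longer need the injectivity of $\phi$.

The other ingredients are known, and we include their proofs. Lemma 1 is the classical formula for the derivative of an exponential. Adjoining a vector to a pre-Lie algebra, as in Proposition 2, is the classical affine representation. Proposition 3 is due to Ebrahimi-Fard and Manchon [EM], equation (6) is from [KLT], and Lemma 5 goes back to Loday and Ronco [LR].

## 3. Two tools

**A $q$-logarithm.** Let $g$ be a series with constant term $1$ in an associative algebra. The equation
$$gY-Y[q]\,g=(1-q)\,Ng\tag{4}$$
has exactly one solution $Y$ without constant term. Indeed, its component of degree $n$ expresses $(1-q^n)Y_n$ in terms of $g$ and $Y_1,\dots,Y_{n-1}$. Call this solution $\operatorname{Log}_q g$. By uniqueness, *$\operatorname{Log}_q$ commutes with algebra morphisms.*

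**Lemma 1.** *Let $\partial$ be a derivation from an associative algebra to a bimodule $M$. Let $W$ be an element of the algebra without constant term, and let $\lambda,\rho$ be its left and right actions on $M$. Then*
$$\partial(e^W)=e^{\lambda}E(\rho-\lambda)\,\partial W .$$

*Proof.* The Leibniz rule gives
$$\partial(e^W)=\sum_{i,j\ge0}\frac{\lambda^i\rho^j}{(i+j+1)!}\,\partial W.$$
The operators $\lambda$ and $\rho$ commute. As a power series in two commuting variables, the sum equals $(e^\rho-e^\lambda)/(\rho-\lambda)=e^\lambda E(\rho-\lambda)$. ∎

## 4. Proof of (A)

Put $G=e^\Omega\in U$.

**Proposition 2.** *In $U$, we have $\Omega_q=\operatorname{Log}_q G$.*

*Proof.* We must show that
$$Z=\Omega_q-G^{-1}\,\Omega_q[q]\,G-(1-q)\,G^{-1}NG$$
vanishes. Apply Lemma 1 to $N:U\to U$ and $W=\Omega$. The operator $\rho-\lambda=[\,\cdot\,,\Omega]$ preserves $P$, and
$$G^{-1}\,\Omega_q[q]\,G=e^{\rho-\lambda}\,\Omega_q[q],\qquad G^{-1}NG=E(\rho-\lambda)\,N\Omega.$$
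Hence $Z\in P$.

Adjoin to $P$ a vector $\varepsilon$ of degree $0$, and set $\varepsilon\curvearrowleft u=u$ for $u\in P$. Identity (1) also holds for $m=\varepsilon$, so $K\varepsilon\oplus P$ is a graded right $U$-module. Since $G=1+\Omega E(\Omega)$, equation (2) gives
$$\varepsilon\curvearrowleft G=\varepsilon+\bullet,\qquad\text{and hence}\qquad \varepsilon\curvearrowleft NG=\bullet .$$
Now let both sides of $GZ=G\,\Omega_q-\Omega_q[q]\,G-(1-q)NG$ act on $\varepsilon$:
$$Z+\bullet\curvearrowleft Z=\Omega_q+\bullet\curvearrowleft\Omega_q-\Omega_q[q]\curvearrowleft G-(1-q)\,\bullet .$$
The right side is zero by (3). Since $\bullet\curvearrowleft{}$ raises the degree, $Z=0$. ∎

Define $f:P\to D$ by $f(u)=(-1)^{n-1}\phi(u)$ for $u$ of degree $n$. Then
$$f(u\curvearrowleft v)=f(u)\prec f(v)-f(v)\succ f(u).\tag{5}$$
Antisymmetrizing gives $f([u,v])=f(u)f(v)-f(v)f(u)$. So $f$ extends to an algebra morphism $f:U\to D^+$.

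**Proposition 3.** *We have $f(G)=\theta(S)$.*

*Proof.* Let $\partial:D^+\to D$ delete the constant term. The identity $uv=u\prec v+u\succ v$ says that $\partial$ is a derivation into the bimodule $D$.

Apply Lemma 1 with $W=f(\Omega)$. By (5), $f(u\curvearrowleft\Omega)=(\rho-\lambda)f(u)$ for $u\in P$. Thus $f$ carries (2) to $E(\rho-\lambda)W=a$, and the lemma gives
$$e^W-1=e^\lambda a=e^W\succ a .$$
This is the recursion defining the left combs. Hence $f(G)=e^W=\sum_{n\ge0} L_n=\theta(S)$. ∎

Finally, apply $N$ to $\Pi=\Pi[q]\,S$ and multiply on the left by $S\,\Pi^{-1}=\Pi[q]^{-1}$. This gives
$$S\,(\Pi^{-1}N\Pi)=(\Pi^{-1}N\Pi)[q]\,S+NS.$$
Comparing with (4), we get
$$(1-q)\sum_{n\ge1}\Psi_n\Big(\frac A{1-q}\Big)=\operatorname{Log}_qS.\tag{6}$$
Since $\operatorname{Log}_q$ commutes with $f$ and $\theta$, Propositions 2 and 3 give
$$f(\Omega_q)=\operatorname{Log}_q f(G)=\operatorname{Log}_q\theta(S)=\theta(\operatorname{Log}_qS).\tag{7}$$
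By (6), this is (A). ∎

## 5. Proof of (B)

We index the ribbon basis of $\mathbf{Sym}$ by words in two noncommuting letters $x,y$, as with the sign sequences of [MNT]. A word $w$ of length $n-1$ stands for the ribbon $R(w)$ of degree $n$ whose descents are the positions of the letters $y$. Extend $R$ linearly to series of words. The usual definition of ribbons by Möbius inversion then reads
$$S_{i_1}\cdots S_{i_r}=R\big(x^{i_1-1}(x+y)\,x^{i_2-1}\cdots(x+y)\,x^{i_r-1}\big).$$
The polynomials on the right span $K\langle x,y\rangle$, so for all series $F,F'$,
$$R(F)\,R(F')=R\big(F\,(x+y)\,F'\big).\tag{8}$$

Let $w$ have $d$ letters $y$ and $k$ letters $x$, and put $n=d+k+1$. Let $\operatorname{inv}(w)$ count the pairs consisting of an $x$ and a $y$ to its right. Define
$$c(w)=(-1)^d\,q^{\operatorname{inv}(w)}\,\frac{[d]!\,[k]!}{[n]!}.$$

**Proposition 4.** *We have $\operatorname{Log}_qS=\sum_w c(w)R(w)$.*

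*Proof.* Put $F=\sum c(w)\,w$, $F_q=\sum q^{|w|+1}c(w)\,w$ and $h=(1-x)^{-1}$. Then $S=1+R(h)$ and $NS=R(h^2)$. By (8),
$$S\,R(F)=R\big(h(1+y)F\big),\qquad R(F)[q]\;S=R\big(F_q(1+y)h\big).$$
So (4) asks that $h(1+y)F-F_q(1+y)h=(1-q)h^2$. Multiplying by $1-x$ on the left and on the right, we must show that
$$(F-F_q)+(xF_q-Fx)+(yF-F_qy)+(xF_qy-yFx)=1-q.\tag{9}$$

The constant terms agree. Fix a nonempty word $w$, with $d,k,n$ as above. If $u$ is obtained from $w$ by deleting end letters, the definition of $c$ gives the following values.

| $w$ | $xu$ | $ux$ | $yu$ | $uy$ | $xuy$ | $yux$ |
|---|---|---|---|---|---|---|
| $\dfrac{c(u)}{[n]\,c(w)}$ | $\dfrac{q^{-d}}{[k]}$ | $\dfrac1{[k]}$ | $-\dfrac1{[d]}$ | $-\dfrac{q^{-k}}{[d]}$ | $-\dfrac{q^{1-d-k}[d+k]}{[d][k]}$ | $-\dfrac{[d+k]}{[d][k]}$ |

Take the coefficient of $w$ on the left of (9) and divide it by $[n]\,c(w)$. The term $F-F_q$ contributes $1-q$. According to the first and last letters of $w$, the other terms contribute
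$$
\begin{aligned}
(x,x):&\quad \frac{q^k}{[k]}-\frac1{[k]}, &\qquad (x,y):&\quad \frac{q^k}{[k]}+\frac{q^d}{[d]}-\frac{[d+k]}{[d][k]},\\[1ex]
(y,y):&\quad \frac{q^d}{[d]}-\frac1{[d]}, &\qquad (y,x):&\quad -\frac1{[d]}-\frac1{[k]}+\frac{[d+k]}{[d][k]}.
\end{aligned}
$$
One-letter words belong to the left column. Both expressions in that column equal $q-1$. Each expression on the right equals the one to its left, because
$$\frac{[d+k]}{[d][k]}=\frac1{[k]}+\frac{q^d}{[d]}.$$
So the coefficient of $w$ vanishes. ∎

For a tree $t$ of degree $n\ge1$, let $w(t)$ be the word of length $n-1$ with $y$ at the descents of $t$ and $x$ elsewhere.

**Lemma 5.** *The element $\theta(R(w))$ is the sum $T_w$ of all trees $t$ with $w(t)=w$.*

*Proof.* Reading the leaves gives $w(s\vee t)=w(s)x\cdot y\,w(t)$, where the first factor is omitted if $s=1$ and the second if $t=1$. In particular, the only trees without descents are the left combs, so $T_{x^{n-1}}=L_n$. By (8), it remains to prove
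$$T_uT_v=T_{uxv}+T_{uyv}.\tag{10}$$

For $s=s_1\vee s_2$ and $t=t_1\vee t_2$, the dendriform axioms give
$$st=s_1\vee(s_2t)+(st_1)\vee t_2.$$
Every tree in $st$ has word $w(s)\,x\,w(t)$ or $w(s)\,y\,w(t)$. For the first summand, this is immediate if $s_2=1$, and otherwise follows by induction applied to $s_2t$. The second summand is symmetric.

Next, the Leibniz rule for $\partial:D^+\to D$ gives $a^n=\sum_{i+j=n-1}a^i\vee a^j$ for $n\ge1$. By induction, $a^n$ is the sum of all trees of degree $n$. In the identity $a^{|u|+1}a^{|v|+1}=a^{|u|+|v|+2}$, keep only the trees with word $uxv$ or $uyv$. This gives (10). ∎

By (7), Proposition 4 and Lemma 5,
$$f(\Omega_q)=\sum_{t\ne1}c(w(t))\,t.$$
If $t$ has degree $n$ and descents $p_1<\dots<p_d$, then
$$\operatorname{inv}(w(t))=\sum_{i=1}^d(p_i-i)=\operatorname{maj}(t)-\binom{d+1}2,\qquad \frac{[d]!\,[k]!}{[n]!}=\frac1{[n]}\binom{n-1}{d}_q^{-1}.$$
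This proves (B) and completes the proof of the theorem. ∎

## 6. Consequences

We also recover the denominator bound of [C1] and the two remaining assertions of its abstract. Let $\Phi_r$ be the $r$-th cyclotomic polynomial.

**Corollary.**

1. *The coefficients of $\Phi_2\cdots\Phi_n\,\Omega_{q,n}$ are polynomials in $q$.*
2. *The series $\Omega_q$ is regular at $q=1$, where its value is $\Omega$.*
3. *The coefficient in $\Omega_q$ of the corolla with $j$ leaves is $\beta_j/j!$, where $\beta_j$ is Carlitz's $q$-Bernoulli number.*

*Proof.* Let $\eta:\mathbf{Sym}\to U$ be the morphism with $\eta(S)=G$. It is defined over $\mathbb Q$. (Morphisms of this kind appear in [Z, MNT].) Propositions 2 and 4 give $\Omega_q=\sum c(w)\,\eta(R(w))$. Acting on $\varepsilon$, we get
$$\Omega_{q,n}=\sum_{|w|=n-1}c(w)\;\varepsilon\curvearrowleft\eta(R(w)),\tag{11}$$
where each $\varepsilon\curvearrowleft\eta(R(w))$ is a $\mathbb Q$-linear combination of rooted trees.

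(1) For $2\le r\le n$, the multiplicity of $\Phi_r$ in $[n]!/([d]!\,[k]!)$ is $\lfloor n/r\rfloor-\lfloor d/r\rfloor-\lfloor k/r\rfloor$. This is $0$ or $1$, since $n=d+k+1$. No other irreducible factor occurs, so (11) gives the claim.

(2) At $q=1$, the beta integral gives $c(w)=\int_0^1(-\tau)^d(1-\tau)^k\,d\tau$. In the notation of Proposition 4,
$$F|_{q=1}=\int_0^1\big(1-x+\tau(x+y)\big)^{-1}d\tau=\sum_{j\ge0}\frac{(-1)^j}{j+1}\,h\big((x+y)h\big)^j .$$
By (8), $R$ maps this series to $\log S$. So (11) specializes to $\varepsilon\curvearrowleft\log G=\Omega$.

(3) We follow [C1]. Let $\kappa$ be the linear map sending the corolla with $j$ leaves to $z^j$, with $\kappa(\bullet)=1$, and all other rooted trees to $0$. A grafting gives a corolla only when a single vertex is grafted on the root of a corolla. Hence $\kappa(u\curvearrowleft v)=z\,\kappa(u)$ whenever $v$ has degree-one component $\bullet$.

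Write $B(z)=\kappa(\Omega_q)=\sum\beta_jz^j/j!$. Equation (3) becomes
$$B(z)+z-q\,e^zB(qz)=1-q.$$
Thus $\beta_0=1$, and $q\sum_{i=0}^j\binom ji q^i\beta_i-\beta_j=\delta_{j,1}$ for $j\ge1$. This is Carlitz's defining recursion [Ca]. ∎
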